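\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OD}{O_{\mathbb{E}}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{\bf Sample to sample fluctuations in the statistical mechanics of the traveling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the free energy of the Euclidean traveling salesman problem depends on its $N$ random cities, in every dimension $d$ and for all inverse temperatures $1\le\beta\ll N^{1/d}$. We prove that the saddle point equation of Dean, Lancaster and Majumdar holds locally. With its linear response to the disorder, it gives the cost of adding one city and the probability of each link of typical length with error $(\beta^d/N)^{1-\delta}$, for any $\delta>0$. It follows that $\ln Z_N$ fluctuates as an explicit linear plus quadratic functional of the city density and that, as $\beta\to\infty$, it obeys a central limit theorem. On the torus its variance is asymptotic to $\kappa_d\beta^d$, with $\kappa_d$ explicit. In a cube a surface term dominates until $\beta$ reaches $N^{1/(d+1)}$.
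\end{abstract}

\maketitle

In this Letter we study closed tours through $N$ quenched cities $x_1,\dots,x_N$, drawn independently from a probability measure $p$ on a domain ${\cal D}$. The domain is the unit cube or the flat unit torus in dimension $d\ge1$. A link between $x$ and $y$ has a symmetric measurable Boltzmann weight $K(x,y)$, and the partition function is the sum over permutations
\begin{equation}
Z_N={1\over N!}\sum_{\sigma}\prod_{i=1}^N K\left(x_{\sigma(i)},x_{\sigma(i+1)}\right),\qquad \sigma(N+1)=\sigma(1).
\end{equation}
We write $r_{xy}=\beta|x-y|$, where $\beta\ge1$ may depend on $N$, and assume that for a fixed $C_0$
\begin{equation}
C_0^{-1}\le {dp\over dx}\le C_0,\qquad C_0^{-1}\le K(x,y)\,e^{r_{xy}}\le C_0. \label{hyp}
\end{equation}
The choice $K=e^{-r_{xy}}$ is the Euclidean traveling salesman problem (TSP) at inverse temperature $\beta$. Taking $\beta=1$ and a suitable $C_0$ covers every bounded symmetric link potential at any fixed temperature of either sign, including the pinned Rouse polymer and the maximal TSP. Thermal averages are written $\langle\cdot\rangle$ and averages over the cities $\E$.

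Dean, Lancaster and Majumdar \cite{dlm,dlm2} treated this model at fixed temperature by a functional saddle point. They found that $N^{-1}\ln Z_N\to2\int\ln s\,dp$, and that the energy per site is the average of the link potential against $a(x,y)\,dp(x)dp(y)$, where
\begin{equation}
s(x)=\int {K(x,y)\over s(y)}\,dp(y),\qquad a(x,y)={K(x,y)\over s(x)s(y)}. \label{saddle}
\end{equation}
When the temperature is lowered with $N$, two numbers matter:
\begin{equation}
\Lambda=\beta^d,\qquad n=N/\Lambda .
\end{equation}
The first counts the regions of linear size $1/\beta$ in ${\cal D}$, and the second the cities within reach of one link. Fixed $n$ is the scaling of Vannimenus and M\'ezard \cite{vm}. For $n\to0$ the saddle point cannot be right: it predicts links of mean length $O(1/\beta)$, whereas nearest neighbors are at a distance of order $N^{-1/d}$. The largest range in which one can hope for it is therefore that of large $n$.

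Dean and Lancaster \cite{dl} computed the Gaussian correction to the saddle point, nonrigorously, for cities spread evenly over finitely many sites, and pointed out that their method does not allow the temperature to scale with $N$. The closest rigorous result is that of Harchaoui, Liu and Pal \cite{hlp}, who found the limit law of the partition function of bipartite matching at fixed temperature. Related determinant formulas are known for permanents \cite{mcc,tri,dlp} and have been applied to Hamiltonian cycles in tournaments \cite{dw}. These results require a spectral gap below the top eigenvalue of $a$, and this gap closes as $\beta\to\infty$. Limit theorems are also known for the random link model at fixed temperature \cite{dt}, and for the empirical version of Eq.~(\ref{saddle}) itself at decreasing temperature \cite{mor}. Here we give a rigorous approach that (i) needs no such gap and works however slowly $n$ grows, (ii) describes single cities and single links, and (iii) yields the distribution of the free energy in every dimension. It uses the 2-opt move of local search \cite{croes}, Chatterjee's way of bounding moments by exchangeable pairs \cite{chat}, and a strategy from random matrix theory \cite{ekyy}, in which an approximate self-consistent equation is combined with a stability estimate.

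To state the results, regard $a$ as an operator on $L^2(p)$, put $a_x=a(x,\cdot)$, and define
\begin{equation}
g(x,y)=a(x,y)-\int a_x\,(1+a)^{-1}a_y\,dp-{1\over2},\qquad
h(x)={1\over N}\sum_{i=1}^N g(x,x_i),\qquad
\ell=2\ln s-2\int\ln s\,dp .
\end{equation}
Thus $g$ is the kernel of $a/(1+a)$ with the constant mode removed. Throughout, $\delta>0$ is arbitrary. The positive constants $c,C,\beta_0$ depend only on $d$, $C_0$, and any exponents $\delta,q$ in use. We write $Y=\OD(\theta)$ if $(\E|Y|^q)^{1/q}\le Cn^\delta\theta$ for every $q\ge1$ and $\delta>0$.

Let $Z_{N+1}(x)$ be the partition function with an extra city at $x$. Let $P_{xy}$ be the thermal probability that $y$ immediately follows $x$ when extra cities are placed at both points. We shall prove, for $n\ge3$, the local laws
\begin{align}
\ln{Z_{N+1}(x)\over Z_N}&=2\ln s(x)+2h(x)+\OD(1/n), \label{site}\\
P_{xy}&={a(x,y)\over N}\Big[1-h(x)-h(y)+\OD(e^{r_{xy}}/n)\Big],\qquad r_{xy}\le(\ln n)^2. \label{link}
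\end{align}
They lead, for $n\ge5$, to our main result,
\begin{equation}
\ln Z_N-\E\ln Z_N=\sum_i\ell(x_i)+{1\over N}\sum_{i\ne j}g(x_i,x_j)+{\cal R},\qquad \E{\cal R}^2\le C\Lambda\, n^{\delta-1}. \label{main}
\end{equation}
The explicit part has variance
\begin{equation}
\omega^2=N\int\ell^2dp+2\Big(1-{1\over N}\Big)\iint g^2\,dp\,dp . \label{omega}
\end{equation}
For $\beta\ge\beta_0$ we shall see that $\omega^2\ge c\Lambda$. Hence ${\rm Var}\ln Z_N=\omega^2[1+O(n^{\delta-1/2})]$, and moreover
\begin{equation}
\sup_t\left|{\rm Prob}\left({\ln Z_N-\E\ln Z_N\over\omega}\le t\right)-\Phi(t)\right|\le C\left(\Lambda^{-1/5}+n^{\delta-1/3}\right), \label{clt}
\end{equation}
where $\Phi$ is the standard normal distribution function. This is a central limit theorem throughout $1\ll\beta\ll N^{1/d}$. As a by-product, the formulas of \cite{dlm} hold with errors uniform in the temperature: for $n\ge5$ and $|f(x,y)|\le1+r_{xy}$,
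\begin{equation}
{\E\ln Z_N\over N}=2\int\ln s\,dp+O(n^{\delta-1}),\qquad
{1\over N}\E\Big\langle\sum_{u\to v}f(u,v)\Big\rangle=\iint fa\,dp\,dp+O(n^{\delta-1}), \label{means}
\end{equation}
where $u\to v$ runs over the directed links of the tour.

We start with the properties of the saddle point. Divide ${\cal D}$ into $\lceil\beta\rceil^d$ equal cubes, called cells. Each has measure of order $1/\Lambda$ and diameter at most $\sqrt d$ in the distance $r$. By Birkhoff's theorem \cite{birk}, a kernel bounded above and away from zero strictly contracts Hilbert's projective metric, while $s\mapsto1/s$ is an isometry. So $s\mapsto K(1/s)$ has a unique fixed ray, and on it a unique fixed point. Eq.~(\ref{hyp}) gives $s(y)\le Ce^{r_{xy}}s(x)$. Inserting this in Eq.~(\ref{saddle}) gives $s^2\ge c/\Lambda$, and inserting that bound gives $s^2\le C/\Lambda$. Therefore $|\ell|\le C$, and $A=a/N$ satisfies
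\begin{equation}
c\,e^{-r_{xy}}/n\le A(x,y)\le C\,e^{-r_{xy}}/n . \label{Abound}
\end{equation}
Since $\int a_x\,dp=1$, keeping only pairs of points in the same cell gives
\begin{equation}
\int f\,(1+a)f\,dp={1\over2}\iint a(x,y)\,[f(x)+f(y)]^2\,dp\,dp\ \ge\ c\int f^2dp .
\end{equation}
Thus $(1+a)^{-1}$ and $g$ are bounded operators, uniformly in $\beta$. The definition of $g$ now gives
\begin{equation}
g(x,y)+\int a(x,z)g(z,y)\,dp(z)=a(x,y)-1,\quad \int g(x,y)\,dp(y)=0,\quad |g|\le C\Lambda,\quad \int g(x,y)^2dp(y)\le C\Lambda . \label{gprop}
\end{equation}
As $\|1+a\|\le2$, we also have $4\iint g^2\ge\iint(a-1)^2\ge c\Lambda-1$, which is the lower bound on $\omega^2$. Finally, $Z_N=L_N\prod_i s(x_i)^2$, where $L_N$ is $Z_N$ with $K$ replaced by $a$. We may therefore give a tour the weight $\prod_{u\to v}A(u,v)$.

The basic thermal observable is
\begin{equation}
W(x,y)=\sum_{u\to v}{A(x,u)A(v,y)\over A(u,v)}=S(x,y)+J(x,y),\qquad \xi_x=\sqrt{W(x,x)},
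\end{equation}
where $S$ and $J$ are the parts symmetric and antisymmetric in $x,y$. The part $S$ depends only on the undirected links, and $J$ changes sign when the tour is reversed. Every tour through an extra city arises by inserting it into one link of a tour of the old cities, so
\begin{equation}
L_{N+1}(x)/L_N=\langle\xi_x^2\rangle . \label{cavity}
\end{equation}
Our aim is to show that $\xi$ nearly solves Eq.~(\ref{saddle}) for the kernel $a$ and the actual positions of the cities. This requires two estimates, one on long links and one on $J$.

To control long links, fix $x$ and set
\begin{equation}
w(u,v)=e^{r_{uv}-r_{xu}-r_{xv}}\le1,\qquad m_t(x)=\sum_{v:\,r_{xv}\ge t}e^{-r_{xv}} .
\end{equation}
Call a city $v$ far if $r_{xv}\ge t$, and let $Y_t(x)$ be the sum of $w$ over links with at least one far end. We claim that for any positions of the cities and $q\ge2$,
\begin{equation}
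\langle Y_t^q\rangle^{1/q}\le C\left(1+\sqrt{m_0m_t}\right). \label{long}
\end{equation}
For two positions $k\ne l$ along the tour, occupied by links $u\to v$ and $u'\to v'$, let $\pi_{kl}$ be the 2-opt move that reverses the stretch from $v$ to $u'$. It is an involution, and it puts $u\to u'$ and $v\to v'$ in those positions. (For a related use of this move at zero temperature see \cite{dmt}.) Divide the directions at $x$ into a bounded number of cones of angular diameter at most $\pi/3$, using shortest displacement vectors on the torus. The type of a city records its cone and whether it is far. The type of a link is the ordered pair of the types of its ends. By the Cauchy--Schwarz inequality,
\[
Y_t^2\le CY_t+C\sum w(u,v)\,w(u',v'),
\]
where the sum is over pairs $k\ne l$ of links that have the same type and contribute to $Y_t$. By Eq.~(\ref{Abound}), the weight of the tour times $w(u,v)w(u',v')$ is at most $C$ times the weight of its image under $\pi_{kl}$ times $w(u,u')w(v,v')$. Each new link joins two cities in one cone, and at least one of the two joins far cities. Within a cone $r_{uu'}\le\max(r_{xu},r_{xu'})$, so $w(u,u')\le e^{-r_{xu}}+e^{-r_{xu'}}$. In any tour the sum of $w(u,u')w(v,v')$ over such pairs is therefore at most $8m_0m_t$. Since $\pi_{kl}$ changes $Y_t$ by at most $2$,
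\[
\langle Y_t^q\rangle\le C\langle Y_t^{q-1}\rangle+Cm_0m_t\langle(Y_t+2)^{q-2}\rangle ,
\]
and H\"older's inequality gives Eq.~(\ref{long}).

The second estimate says that the tour crosses a cell in no preferred direction. Let $v^\pm$ be the successor and predecessor of $v$. Take a cell ${\cal C}$ containing $n_{\cal C}$ cities and a function with $|f|\le1$, and put $j_v=f(v,v^+)-f(v,v^-)$. We claim that for any positions of the cities and even $q$,
\begin{equation}
\Big\langle\Big(\sum_{v\in{\cal C}}j_v\Big)^q\Big\rangle\le C\,n_{\cal C}^{q/2}. \label{orient}
\end{equation}
Expand the power as a sum over tuples $(u_1,\dots,u_q)$. The tour orders the cities of ${\cal C}$ cyclically, and we measure their separations in this cyclic order. For each entry of the tuple take the separation from the nearest other entry. Let $m$ be the largest of these numbers and $v_0$ the first entry attaining it. Label the visits to ${\cal C}$ before and after $v_0$ as $v_{-1},v_{-2},\dots$ and $v_1,v_2,\dots$.

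For $2\le t\le m-1$, consider the reversal of the stretch that lies strictly between $v_{-t}$ and $v_t$ and contains $v_0$. On undirected links, its only effect is that $v_{-t}$ and $v_t$ exchange their neighbors on the side facing $v_0$. These reversals preserve every pair $\{v_{-t},v_t\}$ and alter disjoint pairs of links, so they are commuting involutions. They preserve all separations within the tuple, hence $m$ and $v_0$. Each changes the sign of $j_{v_0}$ and leaves the other factors $j_{u_i}$ unchanged. On an orbit of these reversals the tour weight is a product of one two-valued factor for each $t$. The ratio of the two values lies in $[1/C,C]$, because $v_{-t}$ and $v_t$ are in the same cell. Conditionally on the orbit, the reversals are thus independent and each has probability bounded away from $0$ and $1$. The conditional mean of $\prod_i j_{u_i}$ is therefore at most $Ce^{-cm}$ in modulus, a bound that is trivial for $m\le2$. In a fixed tour, a tuple with a given $m$ splits into at most $q/2$ clusters connected by separations of at most $m$. There are at most $Cn_{\cal C}^{q/2}(2m+1)^q$ such tuples, and summing over $m$ proves Eq.~(\ref{orient}).

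We now localize. Put $R=(\ln n)^2$ and fix points $o,o'$ with $r_{oo'}\le R$, at which the local laws are to be proved. Let $B_k=\{x:r_{ox}\le kR^2\}$, let ${\cal P}$ consist of the cities together with $o$ and $o'$, and let $b(x)=\sum_vA(x,v)$. Assume for now that $n$ is large. We call a sample regular if
\begin{equation}
cn\le n_{\cal C}\le Cn\ \ \hbox{for cells meeting }B_9,\qquad m_R\le{1\over n}\ \ \hbox{on }B_9,\qquad |b-1|\le{R\over\sqrt n}\ \ \hbox{on }{\cal P}\cap B_9 . \label{reg}
\end{equation}
The probability of an irregular sample decays faster than any power of $n$. For the first and third conditions this follows from Bernstein's inequality and a union bound: there are $O(R^{2d})$ cells and on average $O(nR^{2d})$ cities involved, and a city contributes only $O(1/n)$ to its own value of $b$. For the second, the supremum of $m_R$ over a cell has mean at most $Cne^{-R/2}$, and Markov's inequality applies. Nothing else is required of the distant cities, which is why $n$ may grow arbitrarily slowly.

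Fix a regular sample. We write $Y\prec\theta$, or $Y=O_\prec(\theta)$, if $\langle|Y|^q\rangle^{1/q}\le Cn^\delta\theta$ for all $q$ and $\delta$. Such bounds can be added and multiplied, and they absorb powers of $R$. A prime on a sum over $v$ restricts it to $r_{xv}<R$. In particular $b'(x)=\sum'_vA(x,v)=b(x)+O(n^{-2})$ on $B_9$. For $x\in B_8$ we have $m_0\le Cn$, so Eq.~(\ref{long}) gives $Y_0\prec n$ and $Y_R\prec1$. The term of $W(x,y)$ or $W(y,x)$ belonging to a link is at most $Ce^{r_{xy}}w(u,v)/n$. Each link leaving a city in the cell of $x$ contributes at least $c/n$ to $W(x,x)$. Hence for $x\in B_8$ and any $y$,
\begin{equation}
c\le\xi_x\prec1,\qquad W(x,y),\,W(y,x)\le Ce^{r_{xy}}\xi_x^2,\qquad |\Delta S(x,y)|\le Ce^{r_{xy}}/n,\qquad J(x,y)\prec e^{r_{xy}}n^{-1/2}, \label{basic}
\end{equation}
where $\Delta$ denotes the effect of changing a bounded number of undirected links. For the last bound, note that $2J(x,y)=\sum_v[f(v,v^+)-f(v,v^-)]$ with $f(v,u)=A(x,v)A(u,y)/A(v,u)$. Apply Eq.~(\ref{orient}) to the $O(R^d)$ cells within distance $R$ of $x$, and bound the remaining terms by $Ce^{r_{xy}}Y_R/n$.

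The errors below have means much smaller than their typical size. To keep track of this we write
\begin{equation}
Y\in\cN(\lambda)\quad\hbox{if}\quad Y\prec\lambda n^{-1/2}\ \hbox{ and }\ \langle Y\rangle\prec\lambda/n .
\end{equation}
Two quantities of this kind arise from two local moves of the tour.

The first move takes one city out and puts it back elsewhere. Let $x\in B_7$ and write $\xi_x^2=\sum_vt_v$, with
\[
t_v={A(x,v)\over2}\left[{A(x,v^-)\over A(v,v^-)}+{A(x,v^+)\over A(v,v^+)}\right]\le{C\over n}.
\]
Given the tour with $v$ skipped, $v$ lies in its link $u\to u'$ with probability proportional to $A(u,v)A(v,u')/A(u,u')$. The conditional mean of $t_v$ is thus exactly $A(x,v)S^v(x,v)/S^v(v,v)$, where $S^v$ refers to the shorter tour. Let $D_v$ be $t_v$ minus this conditional mean, so that $|D_v|\le C/n$, and let
\[
U={\sum_v}'\left[t_v-A(x,v)\,S(x,v)/\xi_v^2\right].
\]
The sum has at most $CnR^d$ terms. By Eq.~(\ref{basic}), skipping or relocating a city changes each $A(x,v)S(x,v)/\xi_v^2$ by at most $C/n^2$, and a relocation changes only a bounded number of the $t_v$. So, with $\theta=CR^d/n$, we have $|U-\sum'_vD_v|\le\theta$, and a relocation changes $U$ by at most $\theta$. If $U_v$ is the conditional mean of $U$ given the tour with $v$ skipped, then $|U-U_v|\le\theta$ and $\langle D_vU_v^{q-1}\rangle=0$. For even $q$ this gives
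\[
\langle U^q\rangle\le CR^d\theta\,\langle(|U|+\theta)^{q-2}\rangle+\theta\,\langle|U|^{q-1}\rangle ,
\]
whence $U\prec n^{-1/2}$. Also $|\langle U\rangle|\le\theta$. The $t_v$ omitted from the primed sum total at most $CY_R/n$, so
\begin{equation}
I(x)\equiv\xi_x^2-{\sum_v}'A(x,v)\,{S(x,v)\over\xi_v^2}\ \in\ \cN(1). \label{first}
\end{equation}

The second move is $\pi_{kl}$, and it shows that $S$ is locally of rank one. For $x,y,z\in B_8$ with $r_{yz}\le1$, and $\lambda=e^{r_{xy}}$, we claim that
\begin{equation}
T(x,y,z)\equiv S(x,y)S(z,z)-S(x,z)S(y,z)\ \in\ \cN(\lambda). \label{second}
\end{equation}
Replacing $S$ by $W$ in $T$ adds terms linear in $J$, which are $O_\prec(\lambda n^{-1/2})$ and have mean zero by reversal of the whole tour, and one quadratic term, which is $O_\prec(\lambda/n)$. Expand $W(x,y)W(z,z)=\sum t_{kl}$ and $W(x,z)W(y,z)=\sum t'_{kl}$ over pairs of link positions. The terms with $k=l$ total at most $C\lambda\xi_z^2/n$. Hence $T-T'\in\cN(\lambda)$, where $T'=\sum_{k\ne l}(t_{kl}-t'_{kl})$. Now
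\[
t_{kl}={A(x,u)A(v,y)A(z,u')A(v',z)\over A(u,v)A(u',v')},\qquad
t'_{kl}\circ\pi_{kl}={A(x,u)A(u',z)A(y,v)A(v',z)\over A(u,u')A(v,v')} .
\]
The numerators agree, and each denominator cancels two links in the weight of the corresponding tour. Therefore, for any observable $G$,
\begin{equation}
\langle T'G\rangle=\sum_{k\ne l}\big\langle t_{kl}\,(G-G\circ\pi_{kl})\big\rangle .
\end{equation}
Taking $G=1$ gives the required bound on $\langle T\rangle$. Next let $M=1+\xi_x^2+\xi_z^2\prec1$. By Eq.~(\ref{basic}), $\sum t_{kl}\le C\lambda M^2$, and $\pi_{kl}$ changes $T$ by at most $C\lambda M/n$. Taking $G=T^{q-1}$ with $q$ even gives
\[
\langle T^q\rangle\le{C\lambda^2\over n}\big\langle M^3(|T|+\lambda M/n)^{q-2}\big\rangle+\big\langle|T-T'|\,|T|^{q-1}\big\rangle .
\]
H\"older's inequality yields $T\prec\lambda n^{-1/2}$, which completes the proof of Eq.~(\ref{second}).

To combine the two results, define
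\begin{equation}
\Gamma(x,y)={S(x,y)\over\xi_y}-\xi_x,\qquad \eta_x=\xi_x-{\sum_v}'{A(x,v)\over\xi_v}. \label{eta}
\end{equation}
Here $\eta$ is the amount by which $\xi$ fails to solve the saddle point equation. Direct substitution verifies the identities
\begin{align}
S(y,z)-\xi_y\xi_z&=-{T(y,y,z)\over S(y,z)+\xi_y\xi_z},\nonumber\\
\Gamma(x,y)-\Gamma(x,z)&={T(x,y,z)+S(x,z)\,[S(y,z)-\xi_y\xi_z]\over\xi_y\xi_z^2}, \label{alg}\\
\xi_x\eta_x&=I(x)+{\sum_v}'A(x,v)\,{\Gamma(x,v)\over\xi_v}.\nonumber
\end{align}
All denominators are bounded below, and $\Gamma(x,x)=0$. Let $x\in B_7$ and $r_{xy}\le R$. Summing the second identity along a shortest segment from $x$ to $y$, in at most $R+1$ steps of length at most one, gives $\Gamma(x,y)\prec e^{r_{xy}}n^{-1/2}$. Since $\sum'_vA(x,v)e^{r_{xv}}\le CR^d$, the third identity gives $\eta_x\prec n^{-1/2}$.

We next need the stability of this equation. For $x\in{\cal P}\cap B_k$, with $2\le k\le8$, let $P(x,\cdot)$ be a probability distribution on the cities within distance $R$ of $x$, with $P(x,v)\ge c/n$ for every $v$ in the cell of $x$. Then
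\begin{equation}
|\phi|\le M,\ \ |\phi+P\phi|\le\theta\ \hbox{ on }{\cal P}\cap B_k\quad\Longrightarrow\quad|\phi|\le C\theta+CMe^{-cR}\ \hbox{ on }{\cal P}\cap B_{k-1}. \label{stab}
\end{equation}
Indeed, if $r_{ox}\le kR^2-2R$, both $P(x,\cdot)$ and $P^2(x,\cdot)$ are at least $c/n$ on the cities of the cell of $x$. Their difference therefore has $\ell^1$ norm at most $2(1-c')$ for a constant $c'>0$. The identity $2\phi=(2-P)(\phi+P\phi)-(P-P^2)\phi$ then bounds $\max|\phi|$ on a ball by $3\theta/2$ plus $1-c'$ times the maximum on a ball of radius larger by $2R$. Iterating $\lfloor R/2\rfloor$ times proves Eq.~(\ref{stab}). Only $1+P$ is inverted here, never $1-P$, so the closing of the spectral gap is harmless.

Fix a small $\delta$. Outside an event whose thermal probability decays faster than any power of $n$, we have $|\eta_x|\le n^{\delta-1/2}$ at all of the $O(nR^{2d})$ points of ${\cal P}\cap B_7$. Eq.~(\ref{eta}) then gives $c\le\xi_x\le C$ there. Put $\phi=\ln\xi$ and
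\[
P(x,v)=\int_0^1dt\ {A(x,v)e^{-t\phi(v)}\over\sum'_uA(x,u)e^{-t\phi(u)}},\qquad r_{xv}<R,\quad x\in{\cal P}\cap B_6 .
\]
This kernel meets the conditions above, and $-P\phi(x)=\ln[\sum'_vA(x,v)e^{-\phi(v)}/b'(x)]$. Eqs.~(\ref{reg}) and (\ref{eta}) thus give $|\phi+P\phi|\le Cn^{\delta-1/2}$, and Eq.~(\ref{stab}) gives the same bound for $\phi$ on ${\cal P}\cap B_5$. The exceptional event is negligible in every moment because $\xi\prec1$. Using Eq.~(\ref{eta}) once more for points outside ${\cal P}$, we obtain
\begin{equation}
\xi_x-1\prec n^{-1/2}\ \hbox{ on }{\cal P}\cap B_5,\qquad \xi_x-b'(x)\prec n^{-1/2}\ \hbox{ on }B_4 . \label{conc}
\end{equation}

A second pass through Eq.~(\ref{alg}) gains another factor $n^{-1/2}$ in the thermal means. Suppose that $Y\in\cN(\lambda)$ and $G=G_0+O_\prec(\lambda'n^{-1/2})$, where $G_0\prec\lambda'$ does not depend on the tour. Then $GY\in\cN(\lambda\lambda')$. For $x\in B_3$, Eq.~(\ref{conc}) and the bounds of the first pass show that every coefficient in Eq.~(\ref{alg}) has this form. One takes $\lambda'=e^{r_{xz}}$ for $S(x,z)=\xi_z[\xi_x+\Gamma(x,z)]$, and $\lambda'=1$ for the others. The same summations as before now give
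\begin{equation}
\Gamma(x,y)\in\cN(e^{r_{xy}}),\qquad\eta_x\in\cN(1)\qquad(x\in B_3,\ r_{xy}\le R). \label{pass2}
\end{equation}
Let $\mu(x)=\langle\xi_x\rangle-1$. Averaging Eq.~(\ref{eta}) and using $1/\xi=1-(\xi-1)+(\xi-1)^2/\xi$, we arrive at the linear equation
\begin{equation}
\mu(x)+{\sum_v}'A(x,v)\,\mu(v)=b(x)-1+O(n^{\delta-1}),\qquad x\in{\cal P}\cap B_3 . \label{linear}
\end{equation}

We now let the sample vary and show that $h$ nearly solves the same equation. We use the Burkholder--Rosenthal inequality \cite{burk}: for martingale differences $D_i$ with conditional variances $V_i$, and $q\ge2$,
\[
\E\Big|\sum_iD_i\Big|^q\le C\,\E\Big(\sum_iV_i\Big)^{q/2}+C\sum_i\E|D_i|^q .
\]
With Eq.~(\ref{gprop}) it shows that $Nh(y)$ and the partial sums $G_i(y)=\sum_{j<i}g(y,x_j)$ have $L^q$ norm at most $CNn^{-1/2}$, for each fixed $y$. Eq.~(\ref{gprop}) also gives $h+ah=b-1$. Fix $x$ and let $\bar a$ be $a_x$ cut off to $r_{xy}<R$. The residual of $h$ in Eq.~(\ref{linear}) is then
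\[
e(x)\equiv h(x)+{\sum_v}'A(x,v)h(v)-b(x)+1={1\over N^2}\sum_{i,j}\Big[\bar a(x_i)g(x_i,x_j)-\int\bar a(y)g(y,x_j)\,dp(y)\Big]-\int(a_x-\bar a)\,h\,dp .
\]
The last integral is $\OD(e^{-R/2})$, and the terms $i=j$ contribute at most $C(1+b(x))/n$. The terms $j<i$ form a martingale with differences $\bar a(x_i)G_i(x_i)-\int\bar aG_i\,dp$. Its $L^q$ norm is at most
\[
C\left[(N\Lambda)^{1/2}+(N\Lambda^{q-1})^{1/q}\right]Nn^{-1/2}\le CN^2/n .
\]
The terms $j>i$ are treated in the reverse order, so $e(x)=\OD(1/n)$. These bounds persist when $x$ is itself a city. Indeed, moving $x_1$ to $x$ changes $h$ and $b$ uniformly by $O(1/n)$, and changes $e(x)$ by at most $C[1+b(x)+|h(x)|+|h(x_1)|]/n$. Summing high moments over the cities of $B_9$, whose mean number is $O(nR^{2d})$, we find
\[
H_0\equiv\max_{{\cal P}\cap B_9}|h|=\OD(n^{-1/2}),\qquad H_1\equiv\max_{{\cal P}\cap B_9}|e|=\OD(1/n).
\]
On regular samples, apply Eq.~(\ref{stab}) on $B_3$ to $\phi=\mu-h$, with $P(x,v)=A(x,v)/b'(x)$ for $r_{xv}<R$. One may take $M=C+H_0$ and $\theta=C(n^{\delta-1}+H_1+Rn^{-1/2}H_0)$. Thus, on the regular event, $\mu-h=\OD(1/n)$ at $o$ and at $o'$.

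The local laws now follow. By Eq.~(\ref{conc}), $\ln\langle\xi_o^2\rangle=2\mu(o)+O(n^{\delta-1})$, which with Eq.~(\ref{cavity}) is Eq.~(\ref{site}) on regular samples. Two extra cities are inserted either into different links or consecutively into one link, so
\[
P_{oo'}={A(o,o')\,\langle S(o,o')\rangle\over\langle\xi_o^2\xi_{o'}^2\rangle+O(\langle\xi_o^2\rangle/n)}
=A(o,o')\,{1+\mu(o)+\mu(o')+O(e^{r_{oo'}}n^{\delta-1})\over1+2\mu(o)+2\mu(o')+O(n^{\delta-1})}.
\]
Here we used $\langle J\rangle=0$ and Eqs.~(\ref{conc}) and (\ref{pass2}). This is Eq.~(\ref{link}) on regular samples. For an arbitrary sample, the link leaving the city nearest to $o$, together with Eq.~(\ref{long}), gives
\[
{c\over n}\,e^{-2\min_vr_{ov}}\le\langle\xi_o^2\rangle\le{C\over n}\,[1+m_0(o)],\qquad\hbox{while}\qquad{P_{oo'}\over A(o,o')}\le Cn\,e^{r_{oo'}} .
\]
The variable $m_0(o)/n$ has bounded moments, and ${\rm Prob}(\min_vr_{ov}>t)\le e^{-cnt^d}$. By the Cauchy--Schwarz inequality, irregular samples therefore contribute negligibly to every moment. The same crude bounds cover bounded $n\ge3$. This proves Eqs.~(\ref{site}) and (\ref{link}).

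To pass from one city to the whole sample we use the Efron--Stein inequality \cite{blm}: ${\rm Var}\,F\le\sum_i\E(F-F_i)^2$ whenever $F_i$ does not depend on $x_i$. Take $F=\ln L_N-N^{-1}\sum_{j\ne k}g(x_j,x_k)$. Obtain $F_i$ by deleting city $i$ from both terms, keeping the factor $N^{-1}$. Eq.~(\ref{site}), applied to the other $N-1$ cities, shows that the linear response cancels and $F-F_i=\OD(1/n)$. Hence ${\rm Var}\,F\le CNn^{\delta-2}=C\Lambda n^{\delta-1}$, which is Eq.~(\ref{main}).

The explicit part of Eq.~(\ref{main}) is a martingale, with differences $D_i=\ell(x_i)+2G_i(x_i)/N$ and total conditional variance $V=\sum_i\int(\ell+2G_i/N)^2dp$. The theorem of Heyde and Brown \cite{hb} bounds the Kolmogorov distance between $\sum_iD_i/\omega$ and a standard normal variable by
\[
C\Big[\omega^{-4}\Big(\sum_i\E D_i^4+{\rm Var}\,V\Big)\Big]^{1/5}.
\]
Let $\beta\ge\beta_0$. Since $|\ell|\le C$, we have $\sum_i\E D_i^4\le CN(\int\ell^2dp+n^{-2})\le C\omega^2$. Since $g$ is a bounded operator, $\int\ell G_i\,dp$ has variance at most $C\omega^2$. Finally, $\int G_i^2dp=\sum_{j,k<i}g_2(x_j,x_k)$, where $g_2$ is the kernel of the operator square of $g$. This kernel has mean zero in each variable, with $|g_2|\le C\Lambda$ and $\iint g_2^2\le C\Lambda$. The variance of $\int G_i^2dp$ is therefore at most $C(N^2\Lambda+N\Lambda^2)\le CN^2\Lambda$. Adding standard deviations over $i$ gives ${\rm Var}\,V\le C\omega^2$, so the distance is at most $C\Lambda^{-1/5}$. By Chebyshev's inequality, $|{\cal R}|>\omega n^{-1/3}$ with probability at most $Cn^{\delta-1/3}$, and Eq.~(\ref{clt}) follows.

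For the averages in Eq.~(\ref{means}), start from $N_0=\lceil3\Lambda\rceil$ cities. Jensen's inequality gives $\E\ln L_{N_0}\le\ln\sup a\le C\Lambda$. A tour that sweeps the cells row by row has total length at most $C\Lambda$ in the distance $r$, so $\ln L_{N_0}\ge-C\Lambda$. Since $\E h=0$, Eq.~(\ref{site}) bounds the change in $\E\ln L_k$ on adding a city by $C(k/\Lambda)^{\delta-1}$. Summing over $k$ gives $|\E\ln L_N|\le C\Lambda n^\delta$, the first formula. For the second, integrate Eq.~(\ref{link}) over both points, with $N-2$ in place of $N$ there and in $R$. Since $\iint_{r\le R}|f|\,a\,e^r\le CR^{d+1}$, the links with $r\le R$ give $\iint fa+O(n^{\delta-1})$. For the others, let $\psi=r/2$ if $r>R$ and $\psi=0$ otherwise. Then $ae^\psi\le C\Lambda$ and $\int a_xe^\psi dp\le1+Ce^{-R/4}$. Two applications of Jensen's inequality give
\[
\E\Big\langle\sum_{u\to v}\psi\Big\rangle\le\E\ln\Big\langle\exp\sum_{u\to v}\psi\Big\rangle\le\ln\left[C\Lambda(1+Ce^{-R/4})^N\right]-\E\ln L_N\le C\Lambda n^\delta ,
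\]
which completes the proof of Eq.~(\ref{means}).

We now evaluate the fluctuations in particular cases. For a fixed kernel $K$, Eq.~(\ref{main}) gives $\E{\cal R}^2\le CN^{\delta-1}$. By the classical limit theorem for degenerate $U$-statistics \cite{serf}, the quadratic term converges in law to
\begin{equation}
\sum_k{\alpha_k\over1+\alpha_k}\,(\zeta_k^2-1), \label{chi}
\end{equation}
where the $\alpha_k$ are the eigenvalues of $a$ on functions of mean zero and the $\zeta_k$ are independent standard normal variables. This is the counterpart for tours of the matching result of \cite{hlp}.

For the Euclidean TSP with uniform cities on the torus, $s$ is constant and $\ell=0$. The centered $\ln Z_N$ then has the non-Gaussian limit (\ref{chi}) at fixed $\beta$, and becomes Gaussian when $\beta$ diverges. Let $k_\beta$ be $e^{-\beta|z|}$ normalized to unit integral over $\mathbb{R}^d$. Up to a uniform error $O(\Lambda e^{-c\beta})$, the kernel $a$ is the periodization $a_{\rm per}$ of $k_\beta$. The latter has eigenvalues $(1+|k|^2)^{-(d+1)/2}$, with $k\in(2\pi/\beta)\mathbb{Z}^d$. The identity
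\begin{equation}
{a\over1+a}-{a_{\rm per}\over1+a_{\rm per}}=(1+a)^{-1}(a-a_{\rm per})(1+a_{\rm per})^{-1} \label{res}
\end{equation}
allows us to use these eigenvalues in Eq.~(\ref{omega}). The result is a Riemann sum, and for $1\ll\beta\ll N^{1/d}$
\begin{equation}
{\rm Var}\ln Z_N\sim\kappa_d\,\beta^d,\qquad\kappa_d=2\int{d^dk\over(2\pi)^d}\,{1\over\left[1+(1+|k|^2)^{(d+1)/2}\right]^2}. \label{torus}
\end{equation}
To leading order the variance does not depend on $N$. In one and two dimensions
\begin{equation}
\kappa_1={1\over4\sqrt2},\qquad\kappa_2={1\over9\sqrt3}+{\ln2\over9\pi}-{1\over6\pi}.
\end{equation}

For uniform cities in the cube the boundary also contributes. Rescale $s$ to $\tilde s$ so that $a(x,y)=k_\beta(x-y)/[\tilde s(x)\tilde s(y)]$; then $c\le\tilde s\le C$. Let $\chi(x)=\int_{\cal D}k_\beta(x-y)\,dy$. The function $1-\chi$ is at least $c$ within distance $1/\beta$ of the boundary and decays exponentially on that scale. For large $\beta$, the quantities $\int(1-\chi)$, $\int(1-\chi)^2$ and the variance of $\chi$ over ${\cal D}$ are thus all of order $1/\beta$. From $\chi=\tilde s\,(a\tilde s)$ we get, with $\bar s=\int\tilde s$,
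\[
{\chi-1\over\tilde s}=\Big({1\over\tilde s}+a\Big)(\tilde s-1),\qquad\chi-\bar s^2=(\tilde s-\bar s)\,(a\tilde s)+\bar s\,a(\tilde s-\bar s).
\]
The operator $a$ is positive because $k_\beta$ has a positive Fourier transform, so the first identity gives $\int(\tilde s-1)^2\le C/\beta$. The second gives $\int(\tilde s-\bar s)^2\ge c/\beta$. Hence $\int\ell^2$ is of exact order $1/\beta$. Moreover
\[
\iint(a-a_{\rm per})^2\le C\Lambda\int\left[(\tilde s-1)^2+(1-\chi)\right]\le C\Lambda/\beta ,
\]
so by Eq.~(\ref{res}) the quadratic term has the same leading variance as on the torus. For $1\ll\beta\ll N^{1/d}$ we conclude that
\begin{equation}
{\rm Var}\ln Z_N\sim\gamma(\beta)\,{N\over\beta}+\kappa_d\,\beta^d,\qquad c\le\gamma(\beta)\equiv\beta\int\ell^2\le C .
\end{equation}
On cooling, the variance first falls, reaches its smallest order $N^{d/(d+1)}$ when $\beta$ is of order $N^{1/(d+1)}$, and then rises as the bulk takes over from the surface. By Eq.~(\ref{clt}) the limit law is Gaussian on both sides of this crossover and within it.

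We have shown that the saddle point equation of \cite{dlm} governs the quenched tour city by city, as long as a link can reach many cities. Physically, the tour responds to a fluctuation of the city density through the kernel $a/(1+a)$, which stays bounded at long wavelengths. Together with the one-body term $\ell$, this response determines the distribution of the free energy. The results have the same form in all dimensions, so the directed polymer type transition asked about in \cite{dlm} for $d>2$ produces no departure from the saddle point energy while $\beta\ll N^{1/d}$. At fixed large $n$, Eq.~(\ref{clt}) places the limit laws within $Cn^{\delta-1/3}$ of a Gaussian, but we have not proved that they are exactly Gaussian there. It would also be interesting to reach low temperatures for potentials such as the Rouse potential, to which our use of the triangle inequality does not extend.

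\end{document}
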